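\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Fl}{\mathcal Fl}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\set}[2]{\left\{#1\,\middle\vert\,#2\right\}}

\begin{document}
\title[Conormal varieties of covexillary Schubert varieties]{An Elementary Description of the Conormal Varieties of Covexillary Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conormal varieties of Grassmannian Schubert varieties, and of covexillary Schubert and matrix Schubert varieties, are cut out set-theoretically by explicit rank conditions.
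The proof rests on two short lemmas of linear algebra.
The result corrects a criterion of R.~Singh, whose inequalities are necessary but are not sufficient for the permutation $624351$.
As an application, we give a short proof that the characteristic cycles of these varieties are irreducible, without using small resolutions.
\end{abstract}

\maketitle

Conormal varieties of Schubert varieties describe the components of the Steinberg variety, and they are the terms in which characteristic cycles are written.
The conormal variety $N^*X$ of a subvariety $X$ of a smooth variety is the closure of the conormal bundle of any smooth dense open subset of $X$.
Over the open cell of a Schubert variety, being conormal is a linear condition.
The difficulty is to decide which covectors over the boundary are limits of conormal vectors.
Singh studied this question for Grassmannians in \cite{Sin21}, and for covexillary (that is, $3412$-avoiding) permutations in \cite{Sin22}.
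In this paper we give a short direct treatment of the theorems of \cite{Sin22}, and correct the bounds in its conormal criterion.

We work with reduced varieties over $\C$.
Let $E=\C^n$ and $E_p=\langle e_1,\dots,e_p\rangle$.
Let $\g=\End(E)$, let $B\subset GL_n$ be the upper triangular subgroup, and let $\Fl$ be the variety of complete flags in $E$.
For subspaces $U,U'$ of a vector space, $U/U'$ stands for $(U+U')/U'$.
A partial permutation matrix $w$ determines a matrix Schubert variety $\g_w=\overline{BwB}\subset\g$.
A permutation $w$ also determines a Schubert variety $\Fl_w=\overline{BwE_\bullet}\subset\Fl$.
The four theorems below are numbered like their counterparts in \cite{Sin22}.
The first two are Singh's statements, unchanged.

\begin{theorem}\label{mainEmbed}
Let $w$ be covexillary, and let $h:\g\to Gr(n,2n)$ send a matrix to its graph.
For a suitable $\tau\in S_{2n}$, the map $\tau\circ h$ restricts to an open immersion of $\g_w$ into a Schubert variety of $Gr(n,2n)$.
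\end{theorem}

\begin{theorem}\label{mainChar}
If $w$ is a covexillary permutation, then the IC sheaf of $\Fl_w$ has characteristic cycle $[N^*\Fl_w]$.
\end{theorem}

Let $w$ be covexillary, with essential set $\set{(p_i+1,q_i)}{0<i<m}$, listed so that the $p_i$ and the $q_i$ increase weakly (see \S\ref{sec:ess}).
Put $p_0=q_0=0$, $p_m=q_m=n$, and $r_i=\dim(wE_{q_i}/E_{p_i})$.
For $0\le j<i\le m$, define
\begin{equation}\label{rhoIntro}
\rho_{ij}=\min_{j\le k<i}\Big[(q_k-r_k)-(q_j-r_j)+(p_i+r_i)-(p_{k+1}+r_{k+1})\Big].
\end{equation}
The trace form gives identifications
\[
T^*\g=\g\times\g,\qquad
T^*\Fl=\set{(F_\bullet,z)\in\Fl\times\g}{zF_s\subset F_{s-1}\text{ for all }s}.
\]

\begin{theorem}\label{mainMat}
Let $w$ be a covexillary partial permutation, and let $(x,y)\in T^*\g$.
Let $M(i,j)$ be the submatrix of
\[
M=\begin{pmatrix}yx&y\\xyx&xy\end{pmatrix}
\]
in rows $q_j+1,\dots,n,\,n+p_j+1,\dots,2n$ and columns $1,\dots,q_i,\,n+1,\dots,n+p_i$.
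Then $(x,y)\in N^*\g_w$ if and only if $x\in\g_w$ and $\rk M(i,j)\le\rho_{ij}$ for all $0\le j<i\le m$.
\end{theorem}

\begin{theorem}\label{mainSchub}
Let $w$ be a covexillary permutation, and let $(F_\bullet,z)\in T^*\Fl$.
Then $(F_\bullet,z)\in N^*\Fl_w$ if and only if $F_\bullet\in\Fl_w$ and
\[
\dim\big(z(F_{q_i}+E_{p_i})/(F_{q_j}\cap E_{p_j})\big)\le\rho_{ij}
\qquad\text{for all }0\le j<i\le m.
\]
\end{theorem}

The criteria of \cite[Theorems 0.4, 2.4, 3.3]{Sin22} keep only the terms $k=j$ and $k=i-1$ of the minimum \eqref{rhoIntro}.
\emph{In that form they are false}; a counterexample with $n=6$ is given in \S\ref{sec:example}.
Theorems \ref{mainMat} and \ref{mainSchub} cover every covexillary $w$.
They show that Singh's inequalities are always necessary.
They also show that these inequalities are sufficient whenever each minimum in \eqref{rhoIntro} is attained at an endpoint.

Let us compare the proofs.
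In \cite{Sin22}, Theorem \ref{mainEmbed} reduces everything to the Grassmannian, where two substantial results are quoted.
One is the conormal criterion of \cite[Theorem B]{Sin21}, which is the source of the incorrect bounds.
The other is the irreducibility theorem of Bressler, Finkelberg and Lunts \cite{BFL}, which uses Zelevinsky's small resolutions \cite{Zel}.
We keep Singh's reduction, and repeat it in Sections \ref{sec:embed} and \ref{sec:covex}; see \cite{AIJK} for an earlier local comparison of covexillary and Grassmannian Schubert varieties.
We use neither of the quoted results.
Instead, we write the conormal variety as the image of a vector bundle over a variety $Z$ of partial flags.
Lemma \ref{lem:irr} shows that $Z$ is irreducible.
Lemma \ref{lem:lift} lifts any covector satisfying the rank conditions to this bundle, by adjusting one subspace at a time.
Each term of \eqref{rhoIntro} then turns out to be enforced by one resolution of singularities, and Theorem \ref{mainChar} follows with no estimate of fibre dimensions.

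Several ingredients are known.
The vector bundle, and the plan of lifting covectors to it, come from \cite{Sin21}, where the bundle is built using root systems and Bott--Samelson varieties.
Richmond, Slofstra and Woo \cite{RSW} identify its base with the Nash blow-up and with a fibre product of two Zelevinsky resolutions.
Lemma \ref{lem:irr} is essentially contained in their results, and our proof of it is a Bott--Samelson type induction.
Rank conditions of the same kind describe closures of $B$-orbits of square-zero upper triangular matrices \cite{Mel}.
Bounding a singular support by means of a resolution is a standard method; see \cite[\S2]{GJL} for a recent use with small resolutions.
To our knowledge, what is new here is the corrected criterion, its proof by Lemma \ref{lem:lift}, the counterexample, and the deduction of Theorem \ref{mainChar} from the criterion.

\section{Rank Conditions and the Graph Embedding}\label{sec:embed}

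\subsection{Matrix Schubert varieties}\label{sec:ess}
We recall Fulton's description of $\g_w$; see \cite[\S3, \S9]{Ful} and \cite[Ch.~15]{MS}, where the rows are in the opposite order.
In the matrix $w$, strike out each $1$, together with the boxes above it and the boxes to its right.
The \emph{essential set} consists of the northeast corners of what remains.
A matrix $x$ lies in $\g_w$ if and only if $\dim(xE_q/E_p)\le\dim(wE_q/E_p)$ for every essential box $(p+1,q)$.

The partial permutation $w$ is \emph{covexillary} if its essential boxes can be listed so that both coordinates increase weakly.
For a permutation this amounts to avoiding $3412$.
Thus, in the notation of the introduction,
\begin{equation}\label{msv}
\g_w=\set{x\in\g}{\dim(xE_{q_i}/E_{p_i})\le r_i\text{ for }0\le i\le m},
\end{equation}
the conditions for $i=0$ and $i=m$ being empty.
This is all that we shall use about $w$.

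\subsection{Grassmannian Schubert varieties}\label{sec:grass}
Let $0=W_0\subset W_1\subset\dots\subset W_m=W$ be a chain of finite-dimensional vector spaces, with $m\ge1$.
Here and below, inclusions need not be strict.
Let $P\subset GL(W)$ be the stabilizer of the chain.
Fix $V_0\in Gr(d,W)$, and put $a_i=\dim(V_0\cap W_i)$ and $b_i=\dim(V_0+W_i)$.
Then
\begin{equation}\label{numerics}
0\le a_0\le\dots\le a_m=d=b_0\le\dots\le b_m,\qquad \dim W_i=a_i+b_i-d,
\end{equation}
and moreover $a_0=0$ and $b_m=\dim W$.
The orbit $X^\circ=PV_0$ consists of the $V$ with $\dim(V\cap W_i)=a_i$ for all $i$.
It is a smooth dense open subset of the Schubert variety
\[
X=\set{V\in Gr(d,W)}{\dim(V\cap W_i)\ge a_i\text{ for all }i}.
\]
The $i$th condition can also be written as $\dim(V+W_i)\le b_i$.
Every Grassmannian Schubert variety has this form.

\subsection{The open immersion}\label{sec:graph}
For covexillary $w$ we make the choices
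\[
W=E\oplus E,\qquad W_i=E_{q_i}\oplus E_{p_i},\qquad V_0=h(w),
\]
where $h(x)=\set{(v,xv)}{v\in E}$.

\begin{proof}[Proof of Theorem \ref{mainEmbed}]
The map $h$ is a standard affine chart of $Gr(n,W)$.
The space $h(x)\cap W_i$ is isomorphic to the kernel of $x:E_{q_i}\to E/E_{p_i}$, so it has dimension $q_i-\dim(xE_{q_i}/E_{p_i})$.
Hence
\begin{equation}\label{dictionary}
a_i=q_i-r_i,\qquad b_i=n+p_i+r_i,
\end{equation}
and $h^{-1}(X)=\g_w$ by \eqref{msv}.
The $W_i$ are nested coordinate subspaces, so some $\tau\in S_{2n}$ carries all of them into the standard flag of $\C^{2n}$.
Then $\tau X$ is the required Schubert variety.
\end{proof}

\section{The Conormal Variety of a Grassmannian Schubert Variety}\label{sec:core}
In this section $X\subset Gr(d,W)$ is any Schubert variety, presented as in \S\ref{sec:grass}.

\subsection{The cotangent bundle}
We use the usual identification
\[
T^*Gr(d,W)=\set{(V,z)\in Gr(d,W)\times\End(W)}{zW\subset V\subset\ker z}.
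\]
For $\xi\in\End(W)$, the covector $z$ takes the value $\tr(z\xi)$ on the tangent vector of the curve $t\mapsto(1+t\xi)V$.
A covector $z$ at $V\in X^\circ$ is therefore conormal to the orbit $X^\circ$ if and only if $\tr(z\xi)=0$ for all $\xi\in\operatorname{Lie}(P)$, that is,
\begin{equation}\label{openConormal}
zW_{k+1}\subset W_k\qquad\text{for }0\le k<m.
\end{equation}

\subsection{The rank conditions}
Let $Z=Z(W_\bullet)$ be the projective variety of chains
\[
A_0\subset\dots\subset A_m=B_0\subset\dots\subset B_m
\]
of subspaces of $W$ such that $\dim A_i=a_i$, $\dim B_i=b_i$, and $A_i\subset W_i\subset B_i$ for all $i$.
For $0\le j<i\le m$, put
\[
\rho_{ij}=\min_{j\le k<i}\big[(a_k-a_j)+(b_i-b_{k+1})\big].
\]
Under \eqref{dictionary}, this agrees with \eqref{rhoIntro}.

\begin{theorem}\label{thm:grass}
For $(V,z)\in T^*Gr(d,W)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(V,z)\in N^*X$.
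\item[(b)] There is $(A_\bullet,B_\bullet)\in Z$ with $A_m=V$ and $zB_{k+1}\subset A_k$ for $0\le k<m$.
\item[(c)] $V\in X$, and $\dim(zW_i/W_j)\le\rho_{ij}$ for $0\le j<i\le m$.
\end{enumerate}
\end{theorem}

We need two lemmas.
For the sake of the induction, the first does not assume that $W_0=0$ or $W_m=W$.

\begin{lemma}\label{lem:irr}
For any subspaces $W_0\subset\dots\subset W_m$ of $W$ and any integers $a_i,b_i$ satisfying \eqref{numerics}, the variety $Z(W_\bullet)$ is irreducible.
\end{lemma}

\begin{proof}
The dimensions force $A_0=W_0$ and $B_m=W_m$.
In particular, $Z(W_\bullet)$ is a point if $m=0$.
For $m>0$, consider the chains $W'_0\subset\dots\subset W'_{m-1}$ with
\[
W_i\subset W'_i\subset W_{i+1},\qquad \dim W'_i=a_{i+1}+b_i-d.
\]
They form a product of Grassmannians, on which the stabilizer $P$ of $W_\bullet$ acts transitively.
Define $Z(W'_\bullet)$ using the integers $a_1\le\dots\le a_m=b_0\le\dots\le b_{m-1}$.
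It consists of the chains $A_1\subset\dots\subset B_{m-1}$ with $A_{i+1}\subset W'_i\subset B_i$ for $0\le i<m$, and it is irreducible by induction.
These chains begin with $W'_0$ and end with $W'_{m-1}$.
Adjoining $A_0=W_0$ and $B_m=W_m$ therefore embeds $Z(W'_\bullet)$ in $Z(W_\bullet)$.

Conversely, let $(A_\bullet,B_\bullet)\in Z(W_\bullet)$.
Then $W_i+A_{i+1}\subset W_{i+1}\cap B_i$.
Since $A_i\subset W_i\cap A_{i+1}$ and $W_{i+1}+B_i\subset B_{i+1}$, we have
\[
\dim(W_i+A_{i+1})\le a_{i+1}+b_i-d\le\dim(W_{i+1}\cap B_i).
\]
So we can choose each $W'_i$ between these two spaces, and then $(A_\bullet,B_\bullet)\in Z(W'_\bullet)$.
It follows that $Z(W_\bullet)=P\cdot Z(W'_\bullet)$ for any one choice of $W'_\bullet$.
As $P$ is connected, $Z(W_\bullet)$ is irreducible.
\end{proof}

We return to the case $a_0=0$, $b_m=\dim W$, and fix $z\in\End(W)$.
Call a pair of chains $0=S_0\subset\dots\subset S_{m-1}$ and $Q_1\subset\dots\subset Q_m=W$ of subspaces of $W$ \emph{admissible} if
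\[
\dim S_j\ge a_j,\qquad \dim Q_i\le b_i,\qquad \dim(zQ_i/S_j)\le\rho_{ij}
\qquad(0\le j<i\le m).
\]

\begin{lemma}\label{lem:lift}
By shrinking the $S_j$ and enlarging the $Q_i$, any admissible pair can be turned into an admissible pair with $\dim S_j=a_j$ and $\dim Q_i=b_i$ for all $i,j$.
\end{lemma}

\begin{proof}
Suppose that $\dim S_j>a_j$ for some $j$, and take the least such $j$.
Then $j\ge1$ and $\dim S_{j-1}=a_{j-1}\le a_j$.
The spaces
\[
C_i=S_{j-1}+(zQ_i\cap S_j),\qquad j<i\le m,
\]
form a chain between $S_{j-1}$ and $S_j$.
Refine it to a maximal chain from $S_{j-1}$ to $S_j$, and let $A$ be the member of dimension $a_j$.
Each $C_i$ is then comparable with $A$.
If $C_i\subset A$, then $zQ_i\cap A=zQ_i\cap S_j$, and so
\[
\dim(zQ_i/A)=\dim(zQ_i/S_j)\le\rho_{ij}.
\]
If $A\subset C_i$, then $zQ_i+A=zQ_i+S_{j-1}$, and so
\[
\dim(zQ_i/A)=\dim(zQ_i/S_{j-1})-(a_j-a_{j-1})\le\rho_{i,j-1}-(a_j-a_{j-1})\le\rho_{ij}.
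\]
The last step holds because the minimum defining $\rho_{i,j-1}$ runs over a larger set of $k$.
Thus the pair stays admissible when $S_j$ is replaced by $A$.
Repeating this, we reach $\dim S_j=a_j$ for all $j$ without changing the $Q_i$.

The $Q_i$ are treated by duality.
The number $\dim(zQ/S)$ is the rank of the pairing $(\phi,v)\mapsto\phi(zv)$ on $S^\perp\times Q$, so it equals $\dim(z^tS^\perp/Q^\perp)$, where $z^t$ is the transpose.
In $W^*$, put
\[
S'_j=Q_{m-j}^\perp,\quad Q'_i=S_{m-i}^\perp,\quad
a'_j=\dim W-b_{m-j},\quad b'_i=\dim W-a_{m-i}.
\]
The substitution $k\mapsto m-1-k$ shows that the corresponding bounds are $\rho'_{ij}=\rho_{m-j,m-i}$.
So $(S_\bullet,Q_\bullet)$ is admissible for $z$ if and only if $(S'_\bullet,Q'_\bullet)$ is admissible for $z^t$.
Shrinking the $S'_j$ as above enlarges each $Q_i$ to dimension $b_i$, and leaves the $S_j$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grass}]
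(a)$\Leftrightarrow$(b).
Let
\[
\widetilde Z=\set{(A_\bullet,B_\bullet,z)\in Z\times\End(W)}{zB_{k+1}\subset A_k\text{ for }0\le k<m}.
\]
This is the restriction to $Z$ of a homogeneous vector bundle on a partial flag variety, so it is irreducible by Lemma \ref{lem:irr}.
Let $\Lambda$ be its image under $(A_\bullet,B_\bullet,z)\mapsto(A_m,z)$.
We have $zA_m\subset zB_1=0$ and $zW=zB_m\subset A_m$, so $\Lambda\subset T^*Gr(d,W)$.
The set $\Lambda$ is irreducible, and it is closed because $Z$ is projective.
It lies over $X$ because $A_i\subset A_m\cap W_i$.

Over $V\in X^\circ$ there is exactly one point of $Z$, namely $A_i=V\cap W_i$, $B_i=V+W_i$.
For a covector $z$ at $V$, the conditions $zB_{k+1}\subset A_k$ then reduce to \eqref{openConormal}.
So the conormal bundle of $X^\circ$ is the part of $\Lambda$ over $X^\circ$, which is nonempty and open in $\Lambda$.
Hence $\Lambda=N^*X$.

(b)$\Rightarrow$(c).
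We have seen that $V\in X$.
For $j\le k<i$, the inclusions $W_i\subset B_i$, $A_j\subset W_j$ and $zB_{k+1}\subset A_k$ give
\begin{equation}\label{estimate}
\begin{split}
\dim(zW_i/W_j)\le\dim(zB_i/A_j)&\le\dim(zB_{k+1}/A_j)+(b_i-b_{k+1})\\
&\le(a_k-a_j)+(b_i-b_{k+1}).
\end{split}
\end{equation}

(c)$\Rightarrow$(b).
Put $S_j=V\cap W_j$ and $Q_i=V+W_i$.
Since $zQ_i=zW_i\subset V$, we have $\dim(zQ_i/S_j)=\dim(zW_i/W_j)$.
So (c) says that this pair is admissible.
Lemma \ref{lem:lift} gives chains $A_j\subset V\cap W_j$ and $B_i\supset V+W_i$, of dimensions $a_j$ and $b_i$, with $\dim(zB_i/A_j)\le\rho_{ij}$.
Together with $A_m=B_0=V$, they form a point of $Z$.
Finally, $zB_{k+1}\subset A_k$ because $\rho_{k+1,k}=0$.
\end{proof}

\subsection{Characteristic cycles}
The characteristic cycle of the intersection cohomology sheaf $IC_X$ is a combination of the components of the singular support $SS(IC_X)$.
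These components are Lagrangian, and $N^*X$ occurs with coefficient one.
We use two general facts about a proper map $f:Y\to Gr(d,W)$, with $Y$ smooth, that is birational onto $X$.
\begin{enumerate}
\item[(i)] $IC_X$ is a direct summand of $Rf_*\C_Y[\dim Y]$, by the decomposition theorem \cite[Th\'eor\`eme 6.2.5]{BBD}.
\item[(ii)] If $(V,z)\in SS(Rf_*\C_Y)$, then $z$ vanishes on $df(T_\eta Y)$ for some $\eta\in f^{-1}(V)$, by \cite[Proposition 5.4.4]{KS}.
\end{enumerate}

\begin{cor}[Bressler--Finkelberg--Lunts]\label{cor:CC}
The characteristic cycle of $IC_X$ is $[N^*X]$.
\end{cor}

\begin{proof}
It suffices to show that every $(V,z)\in SS(IC_X)$ satisfies Theorem \ref{thm:grass}(c).
Certainly $V\in X$.
Fix $k$ with $0\le k<m$.
Following \cite{Zel}, let $Y_k$ be the variety of chains
\[
A_0\subset\dots\subset A_k\subset U\subset B_{k+1}\subset\dots\subset B_m
\]
with $\dim A_j=a_j$, $\dim U=d$, $\dim B_i=b_i$, $A_j\subset W_j$ and $W_i\subset B_i$.
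Choosing $A_1,\dots,A_k$, then $B_{m-1},\dots,B_{k+1}$, and then $U$ exhibits $Y_k$ as a tower of Grassmann bundles; note that $A_k\subset W_k\subset B_{k+1}$ automatically.
The projection to $U$ maps $Y_k$ into $X$ and is bijective over $X^\circ$.
So it is birational onto $X$.

By (i) and (ii), $z$ vanishes on the image of the tangent space of $Y_k$ at some point $(A_\bullet,V,B_\bullet)$.
Take $u\in B_{k+1}$ and $\phi\in A_k^\perp$, and let $\xi(v)=\phi(v)u$.
Replacing $V$ by $(1+t\xi)V$, for small $t$, gives a curve in $Y_k$.
Hence $\phi(zu)=\tr(z\xi)=0$, which shows that $zB_{k+1}\subset A_k$.
Now \eqref{estimate} applies to all $i,j$ with $j\le k<i$.
Since $k$ was arbitrary, $\dim(zW_i/W_j)\le\rho_{ij}$ for all $j<i$.
\end{proof}

\section{Conormal Varieties in the Covexillary Case}\label{sec:covex}
We now take $W_\bullet$ and $X$ as in \S\ref{sec:graph}, and pull back the results of Section \ref{sec:core}.

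\subsection{Matrix Schubert varieties}
Since $h$ is an open immersion and $h^{-1}(X)=\g_w$, we only have to write a covector in this chart.

\begin{proof}[Proof of Theorem \ref{mainMat}]
The endomorphism
\[
\widehat y=\begin{pmatrix}1\\x\end{pmatrix}y\begin{pmatrix}-x&1\end{pmatrix}
=\begin{pmatrix}-yx&y\\-xyx&xy\end{pmatrix}
\]
of $W$ kills $h(x)$ and has image in $h(x)$, so it is a covector at $h(x)$.
For $\xi\in\g$, put $\xi'=\left(\begin{smallmatrix}0&0\\\xi&0\end{smallmatrix}\right)$.
Then $h(x+t\xi)=(1+t\xi')h(x)$ and $\tr(\widehat y\xi')=\tr(y\xi)$.
Thus $\widehat y$ pulls back to $y$, and $(x,y)\in N^*\g_w$ if and only if $(h(x),\widehat y)\in N^*X$.
The matrices $\widehat y$ and $M$ differ only in the signs of some columns, so $\dim(\widehat yW_i/W_j)=\rk M(i,j)$.
Now apply Theorem \ref{thm:grass}.
\end{proof}

\subsection{Schubert varieties in the flag variety}
Let $w$ be a covexillary permutation.
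The map $\pi:GL_n\to\Fl$, $g\mapsto gE_\bullet$, is locally a projection with smooth fibre $B$, and $\pi^{-1}(\Fl_w)=\g_w\cap GL_n$.
Conormal varieties, IC sheaves (up to shift) and singular supports are all compatible with pull-back along such a map.

\begin{proof}[Proof of Theorem \ref{mainSchub}]
Write $F_\bullet=gE_\bullet$.
Since $g+t\xi=(1+t\xi g^{-1})g$, the covector $z$ pulls back to the functional $\xi\mapsto\tr(z\xi g^{-1})=\tr(g^{-1}z\xi)$.
So $(F_\bullet,z)\in N^*\Fl_w$ if and only if $(g,g^{-1}z)\in N^*\g_w$.
At this point of $T^*\g$ we have
\[
M=\begin{pmatrix}g^{-1}\\1\end{pmatrix}z\begin{pmatrix}g&1\end{pmatrix}.
\]
The right factor maps $W_i$ onto $F_{q_i}+E_{p_i}$.
The preimage of $W_j$ under the left factor is $F_{q_j}\cap E_{p_j}$.
Hence
\[
\rk M(i,j)=\dim(MW_i/W_j)=\dim\big(z(F_{q_i}+E_{p_i})/(F_{q_j}\cap E_{p_j})\big),
\]
and the result follows from Theorem \ref{mainMat}.
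\end{proof}

\begin{proof}[Proof of Theorem \ref{mainChar}]
The proof of Corollary \ref{cor:CC} shows that $SS(IC_X)=N^*X$.
Restricting to the open set $h(GL_n)$ gives the same equality for $\g_w\cap GL_n=\pi^{-1}(\Fl_w)$.
As $\pi$ is surjective, it holds for $\Fl_w$ too, and $N^*\Fl_w$ has coefficient one.
\end{proof}

\subsection{The intermediate terms are needed}\label{sec:example}
Let $w=624351\in S_6$.
It is covexillary, with essential set $\{(3,2),(5,4)\}$, and
\[
\Fl_w=\set{F_\bullet}{\dim(F_2/E_2)\le1,\ \dim(F_4/E_4)\le1}.
\]
Thus $m=3$, $p_i=q_i=2i$, and $(r_0,\dots,r_3)=(0,1,1,0)$.
Define $z\in\g$ by
\[
ze_3=e_1,\qquad ze_5=e_4,\qquad ze_6=e_2,\qquad ze_1=ze_2=ze_4=0.
\]
Then $z$ is a covector at the point $E_\bullet\in\Fl_w$.
The dimensions in Theorem \ref{mainSchub}, and the terms of the minimum \eqref{rhoIntro}, are as follows.
\[
\begin{array}{c|cccccc}
(i,j)&(1,0)&(2,1)&(3,2)&(2,0)&(3,1)&(3,0)\\\hline
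\dim(zE_{2i}/E_{2j})&0&0&0&1&1&3\\
\text{terms for }k=j,\dots,i-1&0&0&0&2,\,1&1,\,2&3,\,2,\,3
\end{array}
\]
Every inequality with $k=j$ or $k=i-1$ holds.
However, $\rk z=3>2=\rho_{30}$, so $(E_\bullet,z)\notin N^*\Fl_w$.

This can be checked without our theorems.
A conormal vector to the Schubert cell at $wE_\bullet$ can have a nonzero entry in position $(s,t)$ only if $s<t$ and $s$ precedes $t$ in the word $624351$.
These positions are $(2,3)$, $(2,4)$, $(2,5)$, $(3,5)$ and $(4,5)$.
They lie in the union of one row and one column, so such a matrix has rank at most $2$.
This bound is preserved by $B$-conjugation and by limits, so it holds on all of $N^*\Fl_w$.

\begin{rem}
The range of $(i,j)$ is printed differently in the several statements of \cite{Sin22}, and we have read it as $0\le j<i\le m$.
Omitting pairs only weakens the test.
For $1\le i\le j<m$, the first printed bound is negative in this example, so including such pairs would exclude every covector.
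By the proofs above, the points $(1,z)\in T^*\g$ and $(h(1),\widehat z)\in T^*Gr(6,12)$ are also counterexamples to \cite[Theorem 2.4]{Sin22} and to the Grassmannian criterion quoted in \cite[Proposition 2.3]{Sin22}.
\end{rem}

\end{document}
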